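\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\WC}{\mathcal W_{\mathrm C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\bc}{\mathbf c}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}

\title{Optimal rates for convex aggregation of arbitrary estimators\\ without sample splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

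\begin{abstract}
When the candidate estimators and their weights are computed from the same data, the minimax rate of convex aggregation is known for affine candidates [Peng, arXiv:2609.07166]. We drop all structure on the candidates. In the Gaussian sequence model of dimension $n$ with known variance, they may be any $M$ measurable maps with bounded output. We prove that the minimax excess risk of convex aggregation is of exact order $M\log n/\sqrt n$ for $2\le M\le n^{1/4-\epsilon}$. For $n^{1/4}\le M\le n^{O(1)}$ it is $n^{-1/4}$, up to a factor $\sqrt{\log n}$ on either side. These are the rates of online regression with $\sqrt n$ rounds. They are attained by an explicit procedure that treats the candidates as black boxes, refits them $O(\sqrt n)$ times, and returns a convex combination of the full-sample fits. The lower bound combines random codes at capacity with a real-valued secret sharing scheme. For linear aggregation with weights of $\ell_1$ norm at most $\varrho$, we obtain the exact rate $M\log\varrho/\sqrt n$ over a wide range of $\varrho$. As a consequence, unrestricted linear aggregation is polynomially harder than convex aggregation, already for two estimators.
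\end{abstract}

\section{Introduction}\label{sec:intro}

Averaging several fitted predictors with estimated weights is routine in forecast combination \citep{BG69}, stacking \citep{Br96} and model averaging \citep{Ha07}. The predictors that are averaged in practice include best-subset fits, trees, tuned penalized estimators and neural denoisers. They are nonlinear and often discontinuous, and they have already been fitted to all the available data. This paper asks how closely one can then approach their best combination.

\subsection{Motivation}

For candidates that are independent of the aggregation sample, the answer is classical \citep{Ne00,Ts03,Ya04}. Convex aggregation of $M$ candidates costs $M/n$ up to an elbow at $M=\sqrt n$, and $\{\log(eM/\sqrt n)/n\}^{1/2}$ beyond it. Linear aggregation costs $M/n$.

For candidates computed from the same sample, the minimax theory has been developed for affine maps of the data. After the work of \citet{LB06}, \citet{DS12} and \citet{DRXZ14}, \citet{Be18} showed that the classical model-selection rate survives. \citet{Pe26} proved the same for convex aggregation, and for linear aggregation under a stable-rank condition. His closing discussion turns to general nonlinear candidates. It suggests that a rate depending only on $n$ and $M$ is unlikely to exist unless their stability or complexity is restricted, and it points to sample splitting as the fallback.

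The usual tools do not settle this problem. Stein's unbiased risk estimate needs differentiable candidates, and its fluctuations depend on their derivatives. Sample splitting changes the benchmark, because it competes with candidates trained on less information. For an unstable estimator a very small loss of information can matter a great deal. Finally, the classical lower bounds use deterministic or affine candidates, so they cannot detect any extra cost of nonlinearity.

\subsection{Contributions}

We show that, for Gaussian noise of known variance, a rate depending only on $n$ and $M$ does exist for all bounded measurable candidates.

\begin{enumerate}
\item We prove that the minimax rate of convex aggregation is $M\log n/\sqrt n$ for $M\le n^{1/4-\epsilon}$, and we determine it within a factor $\log n$ for all $M$ polynomial in $n$. The effective sample size falls from $n$ to $\sqrt n$, and the elbow moves from $n^{1/2}$ to $n^{1/4}$. The logarithm in the first regime is necessary even for $M=2$.

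\item We attain these rates in polynomial time with black-box access to the candidates. The procedure adds Gaussian noise to the data in many small steps and runs an online learner back along the noisy path. The oracle inequalities have leading constant one, and the benchmark is the best combination of the \emph{full-sample} fits.

\item For linear aggregation over an $\ell_1$ ball of radius $\varrho$, we prove matching bounds of order $M\log\varrho/\sqrt n$. The classical rate does not depend on $\varrho$ at all. It follows that unrestricted linear aggregation costs at least $\sqrt M\,n^{-3/8}$.
\end{enumerate}

\subsection{Other related work}

\citet{BZ21} give oracle inequalities for Lipschitz estimators tuned by Stein's unbiased risk estimate, and \citet{Ba26} treats convex weights under smoothness conditions on the candidates. \citet{BGH14} select among arbitrary estimators, with a leading constant larger than one and a remainder that depends on how well linear spaces approximate them. \citet{Or20} competes with the better of two arbitrary denoisers for binary channels by smoothing them with extra noise.

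Splitting one Gaussian observation into two independent ones goes back to \citet{Ne00}. It also underlies the coupled bootstrap \citep{OLT21} and data fission \citep{LDWR25}. Our noisy path, read backwards, is the observation process of stochastic localization \citep{EM22}. Our two updates are standard: a discounted online Newton step \citep{HAK07}, and exponentiated gradient \citep{KW97} with the mixing step of \citet{HW98}. Stopping at a random time is familiar from progressive mixtures \citep{Ca04}. What we add is a bound on the last iterate at the original noise level.

Our rates have the form of the regret per round for online regression on $\ell_1$ balls \citep{GY14} at horizon $\sqrt n$. The dependence on $\varrho$ parallels the impossibility of uniform online regret bounds shown by \citet{CQRZ26}. The lower bound borrows the behavior of random codes near capacity \citep{PPV10}, soft covering \citep{Wy75,HV93}, and the idea of secret sharing \citep{Sh79}. We prove the versions that we need.

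\subsection{Organization}

Section~\ref{sec:setup} states the problem. Sections~\ref{sec:convex} and~\ref{sec:linear} treat convex and linear aggregation, and Section~\ref{sec:disc} lists what remains open. The lower bounds are proved in Appendix~\ref{app:lower} and the upper bounds in Appendix~\ref{app:upper}.

\section{Problem setup}\label{sec:setup}

\subsection{Setup and notation}

We observe
\[
Y=f+\sigma\xi,\qquad \xi\sim N(0,I_n),
\]
where $\sigma>0$ is known. Write $\|v\|_n^2=\|v\|^2/n$. The mean $f$ lies in $\mathcal F_n(B)=\{v\in\R^n:\|v\|_n\le B\}$, and the risk of an estimator is $R_n(\tilde f,f)=\E_f\|\tilde f-f\|_n^2$.

A \emph{candidate collection} $\mathcal M=(g_1,\dots,g_M)$ consists of $M\ge2$ Borel maps $g_j:\R^n\to\mathcal F_n(B)$. Nothing else is assumed about them. Let $G(y)$ be the $n\times M$ matrix with columns $g_j(y)$, and put $\hat f_w=G(Y)w$. We consider the weight sets
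\[
\WC=\Big\{w\in[0,1]^M:\sum_jw_j=1\Big\},\qquad
\W_\varrho=\{w\in\R^M:\|w\|_1\le\varrho\},\qquad
\W_{\mathrm L}=\R^M .
\]
The symbol $\asymp$ hides constants that depend on $B$ and $\sigma$.

\subsection{Definitions of minimax optimality}

The minimax excess risk of aggregation over $\W$ is
\[
\mathcal E_{n,M}(\W)=\sup_{\mathcal M}\ \inf_{\tilde f}\ \sup_{f\in\mathcal F_n(B)}
\Big\{R_n(\tilde f,f)-\inf_{w\in\W}R_n(\hat f_w,f)\Big\}.
\]
The estimator $\tilde f$ may be randomized and may depend on $\mathcal M$ in any way. It need not be a combination of the candidates.

One split gives a first upper bound. For $\tau>0$ and an independent $Z\sim N(0,I_n)$, the vectors
\begin{equation}\label{eq:fission}
Y'=Y+\sigma\sqrt\tau\,Z,\qquad Y''=Y-\sigma Z/\sqrt\tau
\end{equation}
are independent. They have mean $f$ and coordinate variances $\sigma^2(1+\tau)$ and $\sigma^2(1+1/\tau)$. Project $Y''$ onto the column space of $G(Y')$. The variance of this estimator is at most $\sigma^2M(1+1/\tau)/n$. The squared distance from $f$ to the column space is at most $B^2$, and the laws of $Y$ and $Y'$ are within $\tau\sqrt n/2$ in total variation (Lemma~\ref{lem:shift}). Taking $\tau=\sqrt M\,n^{-3/4}$ gives
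\begin{equation}\label{eq:baseline}
\mathcal E_{n,M}(\WC)\le\mathcal E_{n,M}(\W_{\mathrm L})\le C\sqrt M\,n^{-1/4}\qquad(M\le\sqrt n).
\end{equation}
For fixed $M$, this bound and the classical lower bound leave the whole range between $n^{-1}$ and $n^{-1/4}$ open. Three questions arise.

\begin{description}
\item[Q1.] Do arbitrary candidates change the rate of convex aggregation, and if so, what is the new rate?
\item[Q2.] Can it be attained by a feasible procedure that only runs the candidates?
\item[Q3.] Do convex and linear aggregation still have the same rate for small $M$?
\end{description}

\section{Convex aggregation}\label{sec:convex}

\subsection{Lower bounds}

Put $n_*=n^{1/4}/\sqrt{\log n}$ and $\bar M=\min\{M,n_*\}$.

\begin{theorem}[Lower bound]\label{thm:convex-lower}
There are $c>0$ and $n_0$, depending only on $B$ and $\sigma$, such that for all $n\ge n_0$ and $M\ge2$,
\[
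\mathcal E_{n,M}(\WC)\ \ge\ c\,\frac{\bar M}{\sqrt n}\,\log\frac{e\,n_*}{\bar M}.
\]
\end{theorem}

We describe the idea informally. Divide the coordinates into $K$ blocks of length $b$, and let each block of $f$ be a codeword of a random code at capacity. About half of the blocks can be decoded, and almost all the others are hopeless. A fraction of order $1/\sqrt b$ is borderline. For a borderline block, a small hint about its message lowers the squared error by an amount of order $b$. Hints for all blocks are therefore worth $K\sqrt b\asymp\sqrt{Kn}$.

The difficulty is that the hints must be carried by a few weights, which are fixed before the noise decides which blocks are borderline. They must also act linearly. We therefore let the $K$ messages be linear measurements of one Gaussian vector whose variances decay like $e^{-j/m}$. Whichever blocks are decoded, the remaining uncertainty is effectively $m$-dimensional. About $m$ further measurements, which play the role of the weights, then predict the message of \emph{every} borderline block linearly. With only $M\le m$ weights, a fraction $M/m$ of the gain survives.

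The number of decoded blocks fluctuates by $\sqrt K$, so the weights have to be correct to $L=\sqrt K/m$ digits. The total gain is $(M/m)\sqrt{Kn}=ML\sqrt n$. Boundedness of the candidates limits $L$ to order $\log n$, which is the source of the logarithm. The scheme also needs at most $m$ borderline blocks. This forces $m\lesssim n^{1/4}$, which is the elbow.

\subsection{Upper bounds}\label{sec:proc}

We describe the procedure in units in which $\sigma=1$. Let $\W$ be either $\WC$, in which case we put $\varrho=1$, or $\W_\varrho$ with $\varrho\ge1$. Set
\[
H=4n\varrho^2(1+B^2/\sigma^2),\qquad \tau=1/H,\qquad T=\lceil H/\sqrt n\,\rceil .
\]
\begin{enumerate}
\item Draw $t$ uniformly from $\{0,\dots,T-1\}$ and independent $Z_1,\dots,Z_t\sim N(0,I_n)$. Put $y_0=Y$ and $y_i=y_{i-1}+\sqrt\tau Z_i$.
\item Start from $w=(1/M,\dots,1/M)$. For $i=t,t-1,\dots,1$, compute
\[
G=G(y_i),\qquad q=G^\top\{Gw-(y_{i-1}-Z_i/\sqrt\tau)\},
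\]
and update $w$ by one of the two rules below.
\item Return $\hat f=G(Y)w$.
\end{enumerate}
The \emph{Newton rule} also keeps a matrix $V$, initially $\varrho^{-2}I_M$. With $\delta=\exp(-6\tau\sqrt n\log H)$, it sets
\[
V\leftarrow\delta V+\tau G^\top G,\qquad
w\leftarrow\argmin_{u\in\W}\|u-w+\tau V^{-1}q\|_V,
\]
where $\|u\|_V^2=u^\top Vu$. The \emph{exponential rule} applies to $\WC$. With $\lambda=\sqrt{\log(HM)}/(Bn^{1/4})$, it sets
\[
w_j\leftarrow(1-\tau)\frac{w_je^{-\lambda\tau q_j}}{\sum_kw_ke^{-\lambda\tau q_k}}+\frac\tau M .
\]
For $\WC$, each candidate is evaluated $O(\sqrt n)$ times. Each step solves one convex quadratic program in $M$ variables, or performs one multiplicative update.

\begin{theorem}[Upper bound]\label{thm:convex-upper}
Let $\W=\WC$ and $n,M\ge2$. For every candidate collection and every $f\in\mathcal F_n(B)$,
\[
R_n(\hat f,f)-\inf_{w\in\WC}R_n(\hat f_w,f)\le
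\begin{cases}
\dfrac{70\,\sigma^2M\log H}{\sqrt n}&\text{for the Newton rule},\\[3mm]
\dfrac{9\,\sigma B\sqrt{\log(HM)}}{n^{1/4}}+\dfrac{\sigma^2}{\sqrt n}&\text{for the exponential rule}.
\end{cases}
\]
\end{theorem}

A single split must use one value of $\tau$ for two purposes. It has to be large enough to learn the weights, and small enough not to disturb the candidates. The procedure above separates these roles. The whole path, of length about $n^{-1/2}$, is used for learning. The loss of the candidates, however, is only ever compared across one step of length about $n^{-1}$. The noise added along the path is charged to the potential function of the online learner, whose range is small.

Theorems~\ref{thm:convex-lower} and~\ref{thm:convex-upper} answer Q1 and Q2.

\begin{corollary}\label{cor:rate}
Fix $\epsilon>0$ and $a\ge1$. For all large $n$, with constants depending on $B,\sigma,\epsilon,a$,
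\begin{align*}
\mathcal E_{n,M}(\WC)&\asymp\frac{M\log n}{\sqrt n}&&\text{if }2\le M\le n^{1/4-\epsilon},\\
\frac{c}{n^{1/4}\sqrt{\log n}}\le\mathcal E_{n,M}(\WC)&\le\frac{C\sqrt{\log n}}{n^{1/4}}&&\text{if }n_*\le M\le n^a .
\end{align*}
For every $2\le M\le n^a$, one of the two rules is minimax within a factor $C\log n$.
\end{corollary}

\section{Linear aggregation}\label{sec:linear}

\subsection{Lower bounds}

Large weights can carry more digits, and the construction above can use them.

\begin{theorem}[Lower bound]\label{thm:linear-lower}
There are $c>0$ and $n_0$, depending only on $B$ and $\sigma$, such that the following hold for $n\ge n_0$ and $M\ge2$.
\begin{enumerate}
\item[(i)] If $\varrho\ge n$ and $M\log^2\varrho\le n^{1/4}$, then $\mathcal E_{n,M}(\W_\varrho)\ge cM\log\varrho/\sqrt n$.
\item[(ii)] If $M\le n^{1/4}/\log^2n$, then $\mathcal E_{n,M}(\W_{\mathrm L})\ge c\sqrt M\,n^{-3/8}$.
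\item[(iii)] There is a collection of two candidates for which
\[
\inf_{\tilde f}\sup_{f\in\mathcal F_n(B)}\Big\{R_n(\tilde f,f)-\E_f\inf_{w\in\WC}\|\hat f_w-f\|_n^2\Big\}\ge c\,n^{-3/8}.
\]
\end{enumerate}
\end{theorem}

Part (ii) answers Q3 in the negative. For two candidates, convex aggregation costs $n^{-1/2}\log n$ and linear aggregation costs at least $n^{-3/8}$. The proof also shows that Theorem~\ref{thm:convex-upper} fails without some bound on the candidates.

Part (iii) concerns the oracle \emph{loss}. For affine candidates, \citet{Pe26} competes with the oracle loss at the same rate as with the oracle risk, and with exponential tails. For arbitrary candidates no such strengthening of Theorem~\ref{thm:convex-upper} is possible.

\subsection{Upper bounds}

\begin{theorem}[Upper bound]\label{thm:linear-upper}
Let $\varrho\ge1$ and $n,M\ge2$, and run the Newton rule with $\W=\W_\varrho$. For every candidate collection and every $f\in\mathcal F_n(B)$,
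\[
R_n(\hat f,f)\le\inf_{w\in\W_\varrho}R_n(\hat f_w,f)+\frac{70\,\sigma^2M\log H}{\sqrt n}.
\]
\end{theorem}

Hence, for $\varrho\ge n$ and $M\log^2\varrho\le n^{1/4}$,
\[
\mathcal E_{n,M}(\W_\varrho)\asymp\frac{M\log\varrho}{\sqrt n}.
\]
The number of refits is of order $\varrho^2\sqrt n$, so the procedure runs in polynomial time when $\varrho$ is polynomial in $n$.

\section{Discussion}\label{sec:disc}

No stability condition is needed to combine estimators on the data that produced them. The cost of having none is that $n$ observations are worth as much as $\sqrt n$ rounds of online learning. The hard candidates in our lower bound are artificial. What the bound shows is that any guarantee with a faster rate must use some property of the candidates.

Two gaps remain. For convex aggregation near and beyond the elbow, our bounds differ by a logarithmic factor when $M$ is polynomial in $n$, and we do not determine the rate for larger $M$. For unrestricted linear aggregation, Theorem~\ref{thm:linear-lower} and \eqref{eq:baseline} place the rate between $\sqrt M\,n^{-3/8}$ and $\sqrt M\,n^{-1/4}$, and we do not know the exponent. Our upper bounds also use Gaussian noise of known variance through \eqref{eq:fission}. They do not cover the sub-Gaussian errors that are allowed in the affine theory.

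\appendix

\section{Proof of Theorems~\ref{thm:convex-lower} and~\ref{thm:linear-lower}}\label{app:lower}

Both theorems follow from one construction, in which the bound on the candidates is an output.

\begin{proposition}\label{prop:main}
There are positive constants $c_0,c_1,C_0,n_0$, depending only on $B$ and $\sigma$, with the following property. Let $n\ge n_0$, and let $L,m,d$ be positive integers with
\begin{equation}\label{eq:cond}
d\le m,\qquad Lm\ge n^{1/10},\qquad m^2L^3(L+\log n)\le c_0\sqrt n .
\end{equation}
Then there are Borel maps $g_1,\dots,g_{2d}:\R^n\to\R^n$ such that
\begin{equation}\label{eq:amp}
\sup_{j,y}\|g_j(y)\|_n\le\frac B2\Big\{1+e^{C_0L}\sqrt{\frac dm}\Big(1+\frac{\log n}m\Big)\Big\}
\end{equation}
and
\begin{equation}\label{eq:gain}
\inf_{\tilde f}\sup_{f\in\mathcal F_n(B/2)}\Big\{R_n(\tilde f,f)-\inf_{w\in\WC}R_n(\hat f_w,f)\Big\}\ge\frac{c_1dL}{\sqrt n}.
\end{equation}
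\end{proposition}

\subsection{Preliminaries}

By rescaling we take $\sigma=1$. Put $c_B=\min\{1,B^2/4\}$ and
\[
K=L^2m^2,\quad b=\lfloor c_Bn/K\rfloor,\quad r=\kappa m,\quad
\gamma=C_\gamma(L+\log n),\quad \eta=e^{-\gamma/2}.
\]
The constants are chosen in this order: a large integer $\kappa$, a large $C_\gamma$, a small $c_0$, and a large $n_0$. Generic constants $c,C$ may depend on $B$ and $\kappa$ unless they are called absolute. They do not depend on $C_\gamma$, except in the final verification of \eqref{eq:amp}. All $o(\cdot)$ terms are uniform in $L,m,d$.

For any prescribed $\epsilon_0\in(0,1)$, condition \eqref{eq:cond} with $c_0$ small gives
\begin{equation}\label{eq:sizes}
n^{1/5}\le K\le\sqrt n\le b,\qquad K\gamma/\sqrt b\le\epsilon_0m .
\end{equation}
In particular $\gamma=o(\sqrt b)$ and $m(L+\log K)=o(K)$. We write $\delta_0=10^{-4}$.

\step{One block.}
Let $\bc$ be uniform on $\{-1,1\}^b$ and let $y\sim N(\bc,I_b)$ given $\bc$. If $p(y)$ is the marginal density of $y$, then
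\[
p(y\mid\bc)=p(y)e^{\imath(\bc,y)},\qquad
\imath(\bc,y)=\sum_{i=1}^b(\bc_iy_i-\log\cosh y_i).
\]
For each fixed $y$, the average of $e^{\imath(\bc,y)}$ over a uniform $\bc$ equals $1$. Put $h=\E\,\imath(\bc,y)$. The Berry--Esseen theorem gives, for every interval $I$,
\begin{equation}\label{eq:BE}
\PP(\imath\in I)\le\frac{C(1+|I|)}{\sqrt b},\qquad
\Big|\PP(\imath>h)-\frac12\Big|\le\frac C{\sqrt b}.
\end{equation}

Given $y$, the $\bc_i$ are independent with means $\tanh y_i$. The conditional mean of $\imath$, its conditional variance, and the sum of the conditional third absolute moments of its terms are all sums of i.i.d.\ functions of the $y_i$. By Chebyshev's inequality they are $h+O(\sqrt b)$, of order $b$, and $O(b)$, respectively, on a set $\mathsf Y$ of probability at least $1/2$. We may also require $\sum_i(1-|\tanh y_i|)^2\ge cb$ on $\mathsf Y$. The Berry--Esseen theorem for independent summands then gives an absolute constant $\Delta$ such that, for $y\in\mathsf Y$ and $|t-h|\le\sqrt b$,
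\begin{equation}\label{eq:BEcond}
\PP(\imath\le t\mid y)\ge c,\qquad \PP(t\le\imath\le t+\Delta\mid y)\ge c/\sqrt b .
\end{equation}

\step{The prior.}
Fix a large absolute constant $A$ and define
\[
\mathcal N=\{N:|N-K/2|\le ALm\},\quad
N_0=\lfloor K/2-ALm-m\log K\rfloor,\quad
\lambda_j=e^{-(j-N_0)_+/m}.
\]
For $N\in\mathcal N$, the number $v_N=K\lambda_N$ satisfies $e^{-2AL-1}\le v_N\le1$.

Let $Q=\lceil e^h\rceil$. Draw the following independently:
\begin{itemize}
\item $\beta\sim N(0,\Lambda)$ with $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_K)$, and $\omega\sim N(0,I_r)$;
\item design vectors $a_1,\dots,a_{K+r}\sim N(0,I_K)$;
\item for each $l\le K$, a uniform $s_l\in\{1,\dots,Q\}$ and a codebook $(\bc_l(z,s))_{z\in\mathbb Z,\,s\le Q}$ of independent uniform elements of $\{-1,1\}^b$.
\end{itemize}
Define $x_l=\ip{a_l}\beta$ for $l\le K+r$, and
\[
z_l=\lfloor x_l/\eta\rfloor,\quad f_l=\bc_l(z_l,s_l)\quad(l\le K),\qquad
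u_j=x_{K+j}-\sqrt\kappa\,\omega_j\quad(j\le r).
\]
The mean is $f=(f_1,\dots,f_K,0,\dots,0)$, which lies in $\mathcal F_n(B/2)$. Let $Y_l$ be the $l$th block of $Y$.

The \emph{public information} $U$ consists of the design vectors, the codebooks and $u$. The vector $\omega$ is secret and will supply the oracle weights. The variables $\imath_l=\imath(f_l,Y_l)$ are i.i.d.\ and independent of $(a,\beta,\omega)$.

The first lemma measures how well one message is predicted by others.

\begin{lemma}\label{lem:reg}
Let $S$ be a fixed set of indices and $k\notin S$. All constants below are absolute.
\begin{enumerate}
\item[(i)] If $N_0+m+3\le|S|\le K$, there is a vector $\ell\in\R^S$, depending only on the design vectors, such that
\[
\E\big(x_k-\ip\ell{x_S}\big)^4\le C(K\lambda_{|S|})^2,\qquad
\E\ell_j^4\le\frac3{m^2},\qquad
\PP\Big(\max_j\ell_j^2>\frac{C\log n}m\Big)\le\delta_0 .
\]
\item[(ii)] Let $S\cup\{k\}\subseteq\{1,\dots,K\}$, $N\in\mathcal N$ and $|S|\le N+m$. Given $(a,u,x_S)$, the variable $x_k$ is Gaussian. With probability at least $1-2\delta_0$, its variance is at least $v_N/C_1^2$.
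\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p=|S|-m-3$. Let $F$ be the $|S|\times p$ matrix formed by the first $p$ coordinates of the $a_l$, $l\in S$, and let $a_k'$ be the first $p$ coordinates of $a_k$. Take $\ell=F(F^\top F)^{-1}a_k'$.

The law of $\ell$ is rotation invariant, and $\|\ell\|^2$ is a ratio of independent $\chi^2_p$ and $\chi^2_{m+4}$ variables. Hence $\E\|\ell\|^4=p(p+2)/\{m(m+2)\}$. A coordinate of a uniform unit vector in $\R^S$ has fourth moment $3/\{|S|(|S|+2)\}$, and its largest squared coordinate is at most $C\log n/|S|$ with probability $1-o(1)$. These facts give the last two claims.

Since $F^\top\ell=a_k'$, the residual involves only the coordinates beyond $p$. Given $\ell$ and $\beta$, it is centered Gaussian with variance $(1+\|\ell\|^2)\sum_{j>p}\beta_j^2$. The first claim follows from $\sum_{j>p}\lambda_j\le m\lambda_p\le e^4m\lambda_{|S|}$.

(ii) Enlarging $S$ only lowers the variance, so assume $|S|=N+m$. Given $(a,u)$, the vector $\beta$ is Gaussian with precision matrix
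\[
P=\Lambda^{-1}+\kappa^{-1}\sum_{j\le r}a_{K+j}a_{K+j}^\top .
\]
Consider the vectors that are supported on the first $N+2m$ coordinates and orthogonal to all $a_l$, $l\in S$. They form a uniformly distributed $m$-dimensional subspace of $\R^{N+2m}$. Let the columns of $O$ be an orthonormal basis of it, chosen as a function of $(a_l)_{l\in S}$.

The projection of $\beta$ orthogonal to this subspace determines $x_S$. Conditioning on that projection leaves $\beta$ with covariance $O(O^\top PO)^{-1}O^\top$. With $g=O^\top a_k$, the variance in question is therefore at least
\[
g^\top(O^\top PO)^{-1}g\ \ge\ \|g\|^4\big/g^\top O^\top POg .
\]
Here $g\sim N(0,I_m)$ is independent of $O^\top PO$. Since $K\le1/\lambda_N$, we have $\sum_{j\le N+2m}\lambda_j^{-1}\le Cm/\lambda_N$, and so
\[
\E\,g^\top O^\top POg=\frac m{N+2m}\sum_{j\le N+2m}\lambda_j^{-1}+\frac{mr}\kappa\le\frac{Cm^2}{v_N}.
\]
Apply Markov's inequality and $\PP(\|g\|^2<cm)\le\delta_0$.
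\end{proof}

Fix a block $k\le K$. Let $\mathcal C$ be the $\sigma$-field generated by $a$, $u$, and the codebooks and observations of all blocks $l\ne k$. Let $\nu$ be the conditional law of $(\beta,\omega)$ given $\mathcal C$, and write $\nu(z)=\nu(z_k=z)$. The next lemma says that the message $z_k$ is spread out under $\nu$, but is well predicted by a linear function of $\omega$.

\begin{lemma}\label{lem:cavity}
There are $\mathcal C$-measurable $\alpha\in\R^r$ and $v\in[e^{-CL},1]$, and an event $\mathcal A_k\in\mathcal C$ of probability at least $1/2$, with the following property. Put $\zeta=\ip\alpha\omega$, $\varepsilon=\eta/\sqrt v$ and $X=\varepsilon z_k$. On $\mathcal A_k$,
\begin{enumerate}
\item[(a)] $\Var_\nu(\zeta-X)\le C_2e^{-\kappa}$, where $C_2$ is absolute;
\item[(b)] $\Var_\nu(X)+\sum_j\alpha_j^2\Var_\nu(\omega_j)\le C$ and $\max_j\alpha_j^2\le e^{CL}(\log n)/m$;
\item[(c)] $\sum_z(\nu(z)-C_1\varepsilon)_+\le1/100$.
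\end{enumerate}
\end{lemma}

\begin{proof}
\textsc{Step 1: Decodable blocks.}
Define
\[
D=\{l\ne k:\imath_l>h+\gamma\},\qquad D_+=\{l\ne k:\imath_l>h-\gamma\},\qquad N=|D|.
\]
By \eqref{eq:BE} and \eqref{eq:sizes}, we have $|\E N-K/2|\le2m$ and $\E|D_+\setminus D|\le C\epsilon_0m$. Also $\Var N\le L^2m^2$. For $A$ large and $\epsilon_0$ small, it follows that
\begin{equation}\label{eq:count}
\PP(N\in\mathcal N,\ |D_+|\le N+m)\ge1-2\delta_0 .
\end{equation}

Let $\hat D$ be the set of $l\ne k$ for which exactly one pair $(z,s)$ with $|\eta z|\le n^2$ satisfies $\imath(\bc_l(z,s),Y_l)>h+\gamma$. Let $\hat z_l$ be the first entry of that pair.

A codeword other than the transmitted one is independent of $Y_l$, so it passes this test with probability at most $e^{-h-\gamma}$. At most $6n^2e^h/\eta$ pairs are tested in each block. Moreover $\max_l|\eta z_l|\le n^2$ except with probability $e^{-n}$. The failure event $\mathcal B=\{(\hat D,\hat z)\ne(D,z_D)\}$ therefore satisfies
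\begin{equation}\label{eq:fail}
\PP(\mathcal B)\le n^3e^{-\gamma/2}.
\end{equation}

\step{Step 2: Proof of (a) and (b).}
Suppose $|\hat D|\in\mathcal N$, and put $v=v_{|\hat D|}$. We use the predictors of Lemma~\ref{lem:reg}(i), with $\eta\hat z_l$ in place of $x_l$ for $l\in\hat D$.

Let $\hat x_k$ and $\hat x_{K+1},\dots,\hat x_{K+r}$ be the predictors based on $S=\hat D$. Let $\check x_k$ be the predictor of $x_k$ based on $S=\hat D\cup\{K+1,\dots,K+r\}$, and let $\ell_j$ be its coefficient on $x_{K+j}=u_j+\sqrt\kappa\,\omega_j$. Define $\alpha_j=\ell_j\sqrt{\kappa/v}$.

Let $\mathcal O\in\mathcal C$ be the event that $|\hat D|\in\mathcal N$, that all $r+2$ coefficient vectors have norm at most $n$, and that $\max_j\ell_j^2\le C\log n/m$. Lemma~\ref{lem:reg}(i), \eqref{eq:count} and \eqref{eq:fail} give $\PP(\mathcal O)\ge1-4\delta_0$. Outside $\mathcal O$, set $\alpha=0$ and $v=1$. The bound on $\max_j\alpha_j^2$ now holds.

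The variables $\hat x_l$ and $\check x_k/\sqrt v-\zeta$ are $\mathcal C$-measurable. Hence, on $\mathcal O$,
\begin{gather*}
\Var_\nu(\zeta-X)\le\E_\nu\frac{(\check x_k-\eta z_k)^2}v,\qquad
\Var_\nu(X)\le\E_\nu\frac{(\hat x_k-\eta z_k)^2}v,\\
\sum_j\alpha_j^2\Var_\nu(\omega_j)\le\E_\nu\sum_j\frac{\ell_j^2(x_{K+j}-\hat x_{K+j})^2}v .
\end{gather*}
We bound the expectations of the three integrands on $\mathcal O$.

On $\mathcal O$ their second moments are at most $(ne^L)^C$. By \eqref{eq:fail} and the Cauchy--Schwarz inequality, the event $\mathcal B$ contributes $o(1)$ once $C_\gamma$ is large. Outside $\mathcal B$ we have $\hat D=D$, and rounding changes each residual by at most $n^2\eta$. This also contributes $o(1)$.

The set $D$ is independent of $(a,\beta)$, so Lemma~\ref{lem:reg}(i) applies conditionally on it. Since $\lambda_{N+r}=e^{-\kappa}\lambda_N$, the first expectation is at most $Ce^{-\kappa}$ with $C$ absolute. The second is at most $C$. By Cauchy--Schwarz, the third is at most $Cr/m=C\kappa$. Markov's inequality gives (a) and (b) outside an event of probability at most $0.3$.

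\step{Step 3: Proof of (c).}
We first show that blocks outside $D_+$ reveal almost nothing. Condition on $z_l=z$, and restrict the law of the $l$th codebook and $Y_l$ to the event $\{\imath_l\le h-\gamma\}$. With respect to the product of the codebook law and $p(y)\,dy$, this measure has density
\[
\frac1Q\sum_{s\le Q}e^{\imath(\bc_l(z,s),y)}\one\{\imath(\bc_l(z,s),y)\le h-\gamma\}.
\]
For fixed $y$, this is an average of $Q$ i.i.d.\ variables. Its mean is $\pi(y)=\PP(\imath\le h-\gamma\mid y)$, and its variance is at most $e^{h-\gamma}/Q\le e^{-\gamma}$.

Replace this density by $\pi(y)$ in every block $l\ne k$. The replacement preserves total mass and does not depend on $z$. It changes the joint law of $(\beta,\omega,D,D_+)$ and the generators of $\mathcal C$ by at most $Ke^{-\gamma/2}=o(1)$ in total variation. Under the modified law, $(D,D_+)$ is still independent of $(a,\beta,\omega)$. Given $(D,D_+)$, the blocks $l\neq k$ now depend on $\beta$ only through $x_{D_+}$.

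Let $I=\{z:\nu(z)>C_1\varepsilon\}$ on $\mathcal O$, and $I=\emptyset$ otherwise. Then
\[
\E\Big[\one_{\mathcal O}\sum_z(\nu(z)-C_1\varepsilon)_+\Big]
=\E\big[\one\{z_k\in I\}-C_1\varepsilon|I|\big].
\]
The variable on the right lies in $[-1,1]$, so we may compute its mean under the modified law at a cost of $o(1)$.

Under that law, condition on $\mathcal C$, $D$, $D_+$ and $x_{D_+}$. By \eqref{eq:count}, \eqref{eq:fail} and Lemma~\ref{lem:reg}(ii), outside an event of probability $4\delta_0+o(1)$ we have $v=v_N$, and $x_k$ is conditionally Gaussian with variance at least $v/C_1^2$. In that case the conditional probability of $\{z_k\in I\}$ is at most $C_1\varepsilon|I|$. The displayed expectation is therefore at most $5\delta_0$. By Markov's inequality, (c) fails on $\mathcal O$ with probability at most $0.05$.
\end{proof}

The constants $C_1$ and $C_2$ are absolute, so we can now fix $\kappa$ such that
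\[
\theta:=10\sqrt{C_2e^{-\kappa}}\le\frac1{800\,C_1}.
\]
Write $\alpha_k$ and $\zeta_k$ for the objects that Lemma~\ref{lem:cavity} attaches to block $k$. Let $\mathcal Y=\sigma(U,Y)$ and define
\[
t_k=\Cov(f_k,\zeta_k\mid\mathcal Y)\in\R^b .
\]
The last lemma shows that each block is borderline with probability of order $1/\sqrt b$.

\begin{lemma}\label{lem:soft}
There are constants $c,C_3$ and a deterministic interval $\mathcal I$ of length at most $CL$ with the following property. Let $\mathcal G_k\in\mathcal Y$ be the event that $\mathcal A_k$ holds and
\[
\|t_k\|^2\ge cb,\qquad
\Var(\zeta_k\mid\mathcal Y)+\sum_j\alpha_{kj}^2\Var(\omega_j\mid\mathcal Y)\le C_3,\qquad
\PP(\imath_k\in\mathcal I\mid\mathcal Y)\ge c .
\]
Then $\PP(\mathcal G_k)\ge c/\sqrt b$.
\end{lemma}

\begin{proof}
Condition on $\mathcal C$, assume $\mathcal A_k$, and drop the index $k$ from $\alpha_k$ and $\zeta_k$. We can generate block $k$ from three independent ingredients:
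\begin{itemize}
\item the true index $\star=(z^*,s^*)$, with $z^*\sim\nu$ and $s^*$ uniform;
\item a pair $(\bc^*,y)$ of a uniform codeword and its noisy observation;
\item a fresh codebook $\tilde\bc$.
\end{itemize}
The actual codebook $\bc_k$ is $\tilde\bc$ with its entry at $\star$ replaced by $\bc^*$, and $Y_k=y$.

The posterior of $(\beta,\omega,s_k)$ given $\mathcal Y$ is proportional to the measure with density $e^{\imath(\bc_k(z_k,s_k),y)}$ with respect to $\nu\otimes\text{uniform}$. Let $\tilde\nu$ be the same unnormalized measure built from $\tilde\bc$, and let $\tilde Z$ be its mass. Put
\[
\phi=(\zeta-\E_\nu\zeta)^2+\sum_j\alpha_j^2(\omega_j-\E_\nu\omega_j)^2 .
\]
Lemma~\ref{lem:cavity} gives $\E_\nu\phi\le C$. Fix $y\in\mathsf Y$. We reveal $\tilde\bc$, $z^*$ and $\bc^*$ in turn.

\step{Step 1: The false codewords.}
The mean of $\tilde\nu$ over $\tilde\bc$ is $\nu\otimes\text{uniform}$. The part of $\tilde Z$ that comes from codewords with $\imath\le h-\gamma$ has mean $\pi(y)\ge c$, by \eqref{eq:BEcond}, and variance at most $e^{-\gamma}$. Hence, with probability at least $1/2$,
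\begin{equation}\label{eq:E1}
c\le\tilde Z\le C,\qquad \int\phi\,d\tilde\nu\le C .
\end{equation}

\step{Step 2: The true message.}
Put $\tilde\zeta=\tilde Z^{-1}\int\zeta\,d\tilde\nu$ and $\zeta^*=\E_\nu[\zeta\mid z_k=z^*]$. Note that $\tilde\zeta$ does not depend on $z^*$. We claim that, with probability at least $1/2$ over $z^*$,
\begin{equation}\label{eq:E2}
|\zeta^*-\tilde\zeta|\ge\theta,\qquad
\E_\nu[\phi\mid z_k=z^*]\le C,\qquad
c\varepsilon\le\nu(z^*)\le2C_1\varepsilon .
\end{equation}
By (a) and Chebyshev's inequality, $|\zeta^*-\varepsilon z^*-\E_\nu(\zeta-X)|\le\theta$ except with probability $0.01$. By (c), $\varepsilon z^*$ falls in any given interval of length $4\theta$ with probability at most $C_1(4\theta+\varepsilon)+0.01\le0.02$. These two facts give the first bound. The second is Markov's inequality.

By (c), the upper bound on $\nu(z^*)$ fails with probability at most $0.02$. By (b), all but $0.01$ of the mass of $\nu$ lies on at most $C/\varepsilon$ values of $z$. So the lower bound on $\nu(z^*)$ also fails with probability at most $0.02$ when $c$ is small.

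\step{Step 3: The true codeword.}
Under \eqref{eq:E2}, we have $\log(Q/\nu(z^*))=h+\gamma/2+O(L)$. Let $\mathcal I=[h+\gamma/2-CL,\,h+\gamma/2+CL]$. By \eqref{eq:BEcond}, with probability at least $c/\sqrt b$ over $\bc^*$,
\begin{equation}\label{eq:E3}
W:=\frac{\nu(z^*)}Qe^{\imath(\bc^*,y)}\in[1,e^\Delta],\qquad\text{and hence}\quad \imath(\bc^*,y)\in\mathcal I .
\end{equation}

Let $\mathbf e=\bc^*-\tanh y$, with $\tanh$ applied to each coordinate. Then $cb\le\|\mathbf e\|^2\le4b$. Tilting a uniform codeword by $e^{\imath(\cdot,y)}$ gives independent coordinates with means $\tanh y_i$ and variances at most $1$. The integral below thus has mean at most $4b$ over $\tilde\bc$. Except with probability $4b^{-3/4}$,
\begin{equation}\label{eq:E4}
\int\ip{\tilde\bc(z_k,s_k)-\tanh y}{\mathbf e}^2\,d\tilde\nu\le b^{7/4}.
\end{equation}
Consequently \eqref{eq:E1}--\eqref{eq:E4} hold together with probability at least $c/\sqrt b$.

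\step{Step 4: The posterior.}
Assume \eqref{eq:E1}--\eqref{eq:E4}. The unnormalized posterior equals $\tilde\nu$ away from the index $\star$. At $\star$ it equals $W\nu(\cdot\mid z_k=z^*)$. Its mass $Z$ therefore lies in $[1,C]$, the index $\star$ has posterior probability $W/Z\ge c$, and the posterior mean of $\phi$ is at most $C$. This proves the second and third conditions of $\mathcal G_k$.

Let $\one_\star$ be the indicator of the index $\star$. That index contributes zero to the integral of $\zeta^*-\zeta$, both under the unnormalized posterior and under $\tilde\nu$. Hence, with covariances taken under the posterior,
\[
\Cov(\one_\star,\zeta)=\frac W{Z^2}\int(\zeta^*-\zeta)\,d\tilde\nu
=\frac{W\tilde Z}{Z^2}(\zeta^*-\tilde\zeta),
\]
which is at least $c$ in absolute value. By \eqref{eq:E4}, $\ip{f_k-\tanh y}{\mathbf e}$ equals $\|\mathbf e\|^2\one_\star$ plus a term whose posterior second moment is at most $b^{7/4}$. It follows that
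\[
|\ip{t_k}{\mathbf e}|\ge c\|\mathbf e\|^2-Cb^{7/8}\ge cb,
\]
and so $\|t_k\|^2\ge cb$. Integrating over $y\in\mathsf Y$ and $\mathcal A_k$ completes the proof.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\textsc{Step 1: The number of borderline blocks.}
Let $\Xi=\sum_k\one_{\mathcal G_k}$ and $\chi=K/\sqrt b$. Lemma~\ref{lem:soft} gives $\E\Xi\ge c\chi$. It also gives $\Xi\le C\,\E[\Xi'\mid\mathcal Y]$, where $\Xi'=\#\{k:\imath_k\in\mathcal I\}$. The variable $\Xi'$ is binomial, with mean at most $CL\chi$ by \eqref{eq:BE}. Jensen's inequality yields $\E\Xi^2\le CL^2\chi(1+\chi)$. For $C_4$ large, the event $\{\Xi>C_4L^2(1+\chi)\}$ therefore carries at most half of $\E\Xi$.

Let $\hat\omega=\E[\omega\mid\mathcal Y]$. Since $\E\exp(\|\omega\|^2/4)=2^{r/2}$, each of $\|\omega\|^2$ and $\|\hat\omega\|^2$ exceeds $4(r+\gamma)$ with probability at most $e^{-\gamma}$. The event
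\[
\mathcal G_0=\{\Xi\le C_4L^2(1+\chi),\ \|\hat\omega\|^2\le4(r+\gamma)\}\in\mathcal Y
\]
thus satisfies $\E[\Xi\one_{\mathcal G_0}]\ge c\chi$.

\step{Step 2: The candidates.}
Let $J$ be a uniformly random $d$-element subset of $\{1,\dots,r\}$, independent of everything else. Let $\mu=\E[f\mid\mathcal Y]$ and $\rho=2\sqrt{d(r+\gamma)}$. For $w\in\R^J$, define $g_w$ to be zero outside the $K$ blocks, and to have $k$th block
\[
\mu_k+\frac{\one_{\mathcal G_0\cap\mathcal G_k}}{C_3}\;t_k\sum_{j\in J}\alpha_{kj}(w_j-\hat\omega_j).
\]
For fixed $(U,J)$, this is a Borel function of $Y$, and it is affine in $w$. The candidates are the $2d$ maps $g_w$ with $w$ a vertex of the $\ell_1$ ball of radius $\rho$ in $\R^J$. Their convex combinations are exactly the $g_w$ with $\|w\|_1\le\rho$.

On $\mathcal G_0$ we have $\|\hat\omega_J\|_1\le\rho$. On $\mathcal G_k$ we have $\|t_k\|^2\le C_3b$, by Cauchy--Schwarz. Together with Lemma~\ref{lem:cavity}(b), this gives, for $\|w\|_1\le\rho$,
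\begin{equation}\label{eq:dev}
\|g_w-\mu\|^2\le CL^2(1+\chi)\,b\,\frac{e^{CL}\log n}m\,\rho^2 .
\end{equation}
By \eqref{eq:sizes}, $\chi\log n\le m$. Also $\rho^2\le CdmL(1+\log n/m)$. The right side of \eqref{eq:dev} is therefore at most
\[
Kb\,e^{2C_0L}\,\frac dm\Big(1+\frac{\log n}m\Big)^2
\]
for a suitable $C_0$. Since $\|\mu\|^2\le Kb\le nB^2/4$, this proves \eqref{eq:amp}, after redefining the maps on a null set if necessary.

\step{Step 3: The gain of the oracle.}
For real numbers $\psi_1,\dots,\psi_r$, averaging over $J$ gives
\[
\E_J\sum_{j\in J}\psi_j=\frac dr\sum_j\psi_j,\qquad
\E_J\Big(\sum_{j\in J}\psi_j\Big)^2\le\frac dr\Big\{\Big(\sum_j\psi_j\Big)^2+\sum_j\psi_j^2\Big\}.
\]
Apply this in each block with $\psi_j=\alpha_{kj}(\omega_j-\hat\omega_j)$, and condition on $\mathcal Y$. By the definition of $t_k$ and Lemma~\ref{lem:soft},
\begin{align*}
\E\|\mu-f\|^2-\E\|g_{\omega_J}-f\|^2
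&\ge\frac dr\sum_k\E\Big[\one_{\mathcal G_0\cap\mathcal G_k}\|t_k\|^2\Big(\frac2{C_3}-\frac1{C_3}\Big)\Big]\\
&\ge c\,\frac dm\,K\sqrt b\ \ge\ c\,dL\sqrt n .
\end{align*}
Let $w^\circ=\omega_J$ if $\|\omega\|^2\le4(r+\gamma)$, and $w^\circ=0$ otherwise. Then $\|w^\circ\|_1\le\rho$. By \eqref{eq:dev} and $\gamma\le\sqrt n$, replacing $\omega_J$ by $w^\circ$ raises the expected loss by at most $e^{-\gamma}(ne^L)^C=o(1)$.

\step{Step 4: Removing the randomness.}
Fix a value of $(U,J)$ for which the conditional mean of $\|\mu-f\|^2-\|g_{w^\circ}-f\|^2$ is at least $cdL\sqrt n$. The candidates are now deterministic maps.

Under the conditional law, $\mu$ is the Bayes rule, so every estimator has average risk at least that of $\mu$. The pair $(f,w^\circ)$ is independent of the noise. Hence the average of $\|g_{w^\circ}-f\|_n^2$ is at least the average of $\inf_{w\in\WC}R_n(\hat f_w,f)$. A supremum over $f$ is at least an average, which proves \eqref{eq:gain}.
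\end{proof}

In the two proofs below, we repeat a candidate if $2d<M$.

\begin{proof}[Proof of Theorem~\ref{thm:convex-lower}]
Take
\[
L=\Big\lceil\frac{\log(en_*/\bar M)}{4C_0+4}\Big\rceil,\qquad
m=\big\lfloor\sqrt{c_0/2}\;n_*L^{-3/2}\big\rfloor,\qquad
d=\lceil c'\bar M\rceil,
\]
with a small $c'\le1/4$, so that $2d\le M$. For large $n$ we have $L\le\log n$ and $m\ge n^{1/5}$. The last two conditions in \eqref{eq:cond} follow. Moreover,
\[
e^{2C_0L}\frac dm\le Ce^{(2C_0+2)L}\frac d{n_*}\le\frac{Cd}{\sqrt{n_*\bar M}}\le C\big(c'+n_*^{-1/2}\big)\le\frac14 .
\]
Thus $d\le m$, and by \eqref{eq:amp} the candidates take values in $\mathcal F_n(B)$. Now apply \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear-lower}]
(i) Take
\[
L=\lfloor c'\log\varrho\rfloor,\qquad m=\lfloor n^{1/4}/\log^2\varrho\rfloor\ge M,\qquad d=\lfloor M/2\rfloor,
\]
where $c'\le\min\{1,1/(2C_0)\}$ and $2c'^3\le c_0$. Since $\log n\le\log\varrho\le n^{1/8}$, condition \eqref{eq:cond} holds for large $n$. The right side of \eqref{eq:amp} is at most $B\varrho$. Dividing the maps by $\varrho$ gives admissible candidates. Each convex combination of the original maps is a combination of these with weights in $\W_\varrho$. So \eqref{eq:gain} gives (i).

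(ii) Apply (i) with $\log\varrho=n^{1/8}/\sqrt M$.

(iii) For $M=2$ and this $\varrho$, consider the two maps $g_1,g_2$ before they are divided by $\varrho$. They satisfy \eqref{eq:gain} with right side $cn^{-3/8}$. Write a line through $g_1(y)$ and $g_2(y)$ as $p(y)+\R\,\mathbf e(y)$, where $\|\mathbf e\|_n=1$ and $p\perp\mathbf e$. Let $\bar p$ be the projection of $p$ onto $\mathcal F_n(B/2)$. The two maps $\bar p\pm(B/2)\mathbf e$ are admissible candidates.

Let $f\in\mathcal F_n(B/2)$, and let $f^\perp$ be its component orthogonal to $\mathbf e$. The distance from $f$ to the segment between the new candidates is $\|\bar p-f^\perp\|$. This is at most $\|p-f^\perp\|$, the distance from $f$ to the line. The expected oracle loss of the new pair is therefore at most the oracle risk of $(g_1,g_2)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:convex-upper} and~\ref{thm:linear-upper}}\label{app:upper}

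\subsection{Preliminaries}

We again take $\sigma=1$, and we return to the notation of Section~\ref{sec:proc}. Fix $f\in\mathcal F_n(B)$ and $w^*\in\W$. The choice of $H$ and $T$ gives $T\le H$ and $1\le T\tau\sqrt n\le2$. For all $y$ and all $w,w'\in\W$, it also gives
\begin{equation}\label{eq:H}
\|G(y)w-f\|^2\le H,\qquad \|G(y)(w-w')\|^2\le H,\qquad \tau\varrho^2\tr\{G(y)^\top G(y)\}\le M .
\end{equation}

For a function of an input $y$ and of independent auxiliary noise, write $\E$ for the expectation when $y\sim N(f,I_n)$. Write $\E'$ for the expectation when $y\sim N(f,(1+\tau)I_n)$.

\begin{lemma}\label{lem:shift}
If $0\le\Phi\le\bar\Phi$, then $|\E'\Phi-\E\Phi|\le\tau\sqrt n\,\bar\Phi/2$ for any $\tau>0$. For $\tau=1/H$, we also have $\delta\,\E'\Phi\le\E\Phi+\bar\Phi/H^2$.
\end{lemma}

\begin{proof}
The Kullback--Leibler divergence between the two laws is $\frac n2\{\tau-\log(1+\tau)\}\le n\tau^2/4$. Pinsker's inequality gives the first claim.

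Under the noisier law, the log-likelihood ratio is
\[
\frac\tau2\chi^2_n-\frac n2\log(1+\tau)\le\frac\tau2(\chi_n^2-n)+\frac{n\tau^2}4 .
\]
We have $\PP(\chi^2_n-n>2\sqrt{nx}+2x)\le e^{-x}$ \citep[Lemma~1]{LM00}. Take $x=2\log H$. Except with probability $H^{-2}$, the log-likelihood ratio is then at most $3\tau\sqrt n\,x=\log(1/\delta)$. This gives the second claim.
\end{proof}

Let $(w_t,V_t)$ be the final state when the procedure is run on input $y$ with a path of exactly $t$ steps. Define its excess loss by
\[
r_t=\|G(y)w_t-f\|^2-\|G(y)w^*-f\|^2\in[-H,H].
\]
By Lemma~\ref{lem:shift},
\begin{equation}\label{eq:target}
n\{R_n(\hat f,f)-R_n(\hat f_{w^*},f)\}=\frac1T\sum_{t<T}\E r_t\le\frac1T\sum_{t<T}\E'r_t+\sqrt n .
\end{equation}

The key observation is a recursion. A run of $t+1$ steps on input $Y$ consists of a run of $t$ steps on input $Y'=Y+\sqrt\tau Z_1$, followed by one update. That update uses $G=G(Y')$ and $Y''=Y-Z_1/\sqrt\tau$.

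When $Y\sim N(f,I_n)$, the vector $Y''\sim N(f,(1+1/\tau)I_n)$ is independent of $Y'$ and of the $t$-step run. Let $(w,V)$ be the state before the last update, and let $\E''$ average over $Y''$ alone. Then $\E''q=\bar q:=G^\top(Gw-f)$, and the excess loss of the $t$-step run on $Y'$ is
\begin{equation}\label{eq:r}
r_t=2\ip{w-w^*}{\bar q}-\|G(w-w^*)\|^2 .
\end{equation}
Averaging over $Y'$ and the $t$-step run is the operation $\E'$.

\subsection{Proof of the main results}

\begin{proof}[The Newton rule]
\textsc{Step 1: Potentials.} Define
\[
\Phi_t=\|w_t-w^*\|^2_{V_t},\qquad \Psi_t=\log\det(\delta^{-t}\varrho^2V_t).
\]
By \eqref{eq:H}, $\Phi_0\le4$ and $0\le\Phi_t\le4+T$ for $t\le T$. Since $\delta^{-T}\le H^{12}$, the matrix $\delta^{-t}\varrho^2V_t$ dominates $I_M$ and has trace at most $M(1+H^{13})$. Hence
\[
0\le\Psi_t\le\bar\Psi:=14M\log H .
\]

\step{Step 2: One update.}
Let $(w^+,V^+)$ be the updated state. Projection onto $\W$ is a contraction in the $V^+$ norm, so
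\[
\|w^+-w^*\|^2_{V^+}\le\delta\|w-w^*\|_V^2+\tau\|G(w-w^*)\|^2-2\tau\ip{w-w^*}q+\tau^2q^\top(V^+)^{-1}q .
\]
By \eqref{eq:H} and $\tau H=1$,
\begin{align*}
\E''\,\tau^2q^\top(V^+)^{-1}q
&\le\tau^2(H+1+1/\tau)\tr\{(V^+)^{-1}G^\top G\}\\
&\le3\tr\{I_M-(V^+)^{-1}\delta V\}
\le3\{\log\det V^+-\log\det(\delta V)\}.
\end{align*}
Combining these bounds with \eqref{eq:r} and the recursion, we obtain
\[
\E\Phi_{t+1}\le\delta\,\E'\Phi_t-\tau\,\E'r_t+3(\E\Psi_{t+1}-\E'\Psi_t).
\]

\step{Step 3: Telescoping.}
Lemma~\ref{lem:shift} replaces $\E'$ by $\E$ in the two potentials:
\[
\tau\,\E'r_t\le\E\Phi_t-\E\Phi_{t+1}+3(\E\Psi_{t+1}-\E\Psi_t)+\frac{4+T}{H^2}+\frac32\tau\sqrt n\,\bar\Psi .
\]
Sum over $t<T$ and divide by $T\tau\ge n^{-1/2}$. Since $T(4+T)\le2H^2$, this gives
\[
\frac1T\sum_{t<T}\E'r_t\le\sqrt n\Big(6+\frac92\bar\Psi\Big).
\]
By \eqref{eq:target}, the excess risk is at most $(7+63M\log H)/\sqrt n\le70M\log H/\sqrt n$. This proves Theorem~\ref{thm:linear-upper} and the first bound of Theorem~\ref{thm:convex-upper}.
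\end{proof}

\begin{proof}[The exponential rule]
Let $\Phi_t=\sum_jw_j^*\log(w_j^*/w_{t,j})$. Every weight is at least $\tau/M$, so $0\le\Phi_t\le\log(HM)$. Since $-\log(1-\tau)\le2\tau$, one update increases this potential by at most
\[
\lambda\tau\ip{w^*}q+\log\sum_jw_je^{-\lambda\tau q_j}+2\tau .
\]
Under $\E''$, each $q_j$ is Gaussian with mean $\bar q_j$ and variance at most $2nB^2/\tau$. Also $\bar q_j^2\le nB^2H$. Jensen's inequality and Hoeffding's lemma give
\[
\E''\log\sum_jw_je^{-\lambda\tau q_j}
\le\log\sum_jw_je^{-\lambda\tau\bar q_j}+\lambda^2\tau nB^2
\le-\lambda\tau\ip w{\bar q}+\frac32\lambda^2\tau nB^2 .
\]
By \eqref{eq:r}, $r_t\le2\ip{w-w^*}{\bar q}$. The recursion and Lemma~\ref{lem:shift} now yield
\[
\frac{\lambda\tau}2\E'r_t\le\E\Phi_t-\E\Phi_{t+1}+\frac{\tau\sqrt n}2\log(HM)+\frac32\lambda^2\tau nB^2+2\tau .
\]
Sum over $t<T$ and use $T\tau\ge n^{-1/2}$ to get
\[
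\frac1T\sum_{t<T}\E'r_t\le\frac{6\sqrt n\log(HM)}\lambda+3\lambda nB^2=9Bn^{3/4}\sqrt{\log(HM)} .
\]
With \eqref{eq:target}, this is the second bound of Theorem~\ref{thm:convex-upper}.
\end{proof}

\end{document}
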